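# Restricted Diffusion Changes Which Shapes Self-Assemble in Three Dimensions, at Every Scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the three-dimensional abstract Tile-Assembly Model (3DaTAM), a tile may attach inside a sealed cavity. The Spatial aTAM (SaTAM) forbids this. Hader and Patitz (ICALP 2023) separated the dynamics of the two models using a nondeterministic system, and left open whether the 3DaTAM can intrinsically simulate the *directed* systems of the SaTAM. We show that it cannot, and that it cannot even reproduce their final products. There is a directed SaTAM system whose terminal shape is assembled by no 3DaTAM system, directed or not, at any scale. This remains true if the 3DaTAM system may grow in any order, leave macrotiles partly empty, and surround the shape with fuzz, including diagonal fuzz. The proof combines a lower bound on detecting sealed pipes with a finite-injury priority argument. Conversely, there is a directed 3DaTAM system whose shape strictly self-assembles in no SaTAM system at any scale. The two models are therefore incomparable in the shapes they can build.

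## 1 Introduction

In tile-based self-assembly, a structure grows from a seed as individual tiles stick to it according to local rules. Winfree's abstract Tile-Assembly Model (aTAM) [13] describes this process while ignoring how a tile travels to the place where it binds. That is a mild assumption for flat assemblies in solution, but in three dimensions it lets tiles appear inside sealed cavities. Hader, Koch, Patitz, and Sharp [5] removed the assumption by introducing the Spatial aTAM, where a tile needs an unobstructed path from the outside. It is natural to ask how much this correction matters.

Such questions are usually studied through *intrinsic simulation* [4, 5, 7, 9], in which blocks of tiles in one system imitate single tiles of another, step by step. Hader and Patitz [6] compared eight models in this way. They observed that the SaTAM simulates the 3DaTAM, and proved that the reverse fails. Their counterexample is a race between two pillars in chambers joined by a narrow tunnel. A directed system, which has only one terminal assembly, contains no race whose outcome matters, and the directed case was left open.

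A failure of simulation also does not show that one model can *build* something the other cannot, since the same structure might be reachable by a different process. For that question one compares shapes, preferably up to scale [12]. Every finite shape can be hard-coded in the aTAM, so the comparison concerns infinite shapes. Bryans, Chiniforooshan, Doty, Kari, and Seki [2] separated directed from undirected assembly in this sense at scale 1. Becker, Drake, Patitz, and Smith [1] separated synchronous from asynchronous assembly at every scale. We know of no earlier result of this kind for the diffusion restriction.

### 1.1 Our results

We consider three ways for one system to reproduce a directed target system. It may simulate the target, it may strictly self-assemble a scaled copy of the target's shape, or it may merely *render* that shape. Rendering asks only that the finished assembly display the shape in its macrotiles, and it is implied by each of the other two.

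| Model | Task | Directed 3DaTAM targets | Directed SaTAM targets |
|---|---|---|---|
| **3DaTAM** | simulate | yes [5] | **no (Cor. 1)** |
| | render the shape | trivially yes | **no (Thm. 1)** |
| | assemble the scaled shape | trivially yes | **no (Cor. 1)** |
| **SaTAM** | simulate | yes [5, 6] | yes [5] |
| | render the shape | yes [5, 6] | trivially yes |
| | assemble the scaled shape | **no (Thm. 2)** | trivially yes |

*Table 1. Whether the row's model can perform the task for every target in the column. Bold entries are proved here, and they hold even against undirected systems.*

Theorem 1 is the main result. It resolves the entry of [6, Table 1] asking whether the 3DaTAM simulates the directed SaTAM, and it does so without using any of the dynamic conditions in the definition of simulation. It shows that sensing enclosure is a resource which glues cannot replace, even in a deterministic construction. Our system has binding threshold 60, which we have not tried to minimize. We do not treat the planar models.

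Section 2 gives definitions. Section 3 states the results and explains the ideas behind them. Section 4 contains the proofs.

## 2 Preliminary definitions

A *cell* is a point of $\mathbb Z^3$. Cells are *adjacent* if their Euclidean distance is 1. East, north, and up are the directions $+x$, $+y$, and $+z$.

### 2.1 Definition of the abstract Tile-Assembly Model

A *tile type* is a unit cube with a *glue* on each face, consisting of a label and a non-negative integer strength. An *assembly* assigns tile types to a non-empty connected set of cells, its *shape*. Abutting equal glues bind with their strength. A *system* $(T,\sigma,\tau)$ consists of a finite set of tile types, a finite seed assembly, and a positive *binding threshold*. Every cut of the seed must break bonds of total strength at least $\tau$.

A *placement* is a pair consisting of a cell and a tile type. In the 3DaTAM it is *possible* if the cell is empty and the tile would bind there with total strength at least $\tau$. An assembly is *producible* if it results from the seed by a finite or infinite sequence of possible placements. A producible assembly is *terminal* if no placement is possible in it. A system is *directed* if it has exactly one terminal assembly.

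### 2.2 The diffusion restriction

An empty cell is *constrained* if its connected component of empty cells is finite. The SaTAM is defined like the 3DaTAM, except that placements at constrained cells are not possible.

For each tile set, fix a computable enumeration of all placements. In either model, always making the least possible placement extends any finite producible assembly to a terminal one. Indeed, a placement possible in the limit would be possible from some step onward, and it can be passed over only finitely often.

### 2.3 Shapes and simulation

For $X\subseteq\mathbb Z^3$, let $X^+$ be the set of cells within $\ell_\infty$-distance 1 of $X$. Let $X^c$ be obtained by replacing each $v\in X$ with the block $cv+\{0,\dots,c-1\}^3$. A system *strictly self-assembles* $X$ if all its terminal assemblies have shape $X$.

A *macrotile* is a partial assignment of tile types to such a block. Let $\rho$ be a set of macrotiles that is closed under adding tiles. An assembly *shows* $v$ if its macrotile in the block of $v$ belongs to $\rho$.

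**Definition 1.** A system *renders* $X$ under $(c,\rho)$ if each of its terminal assemblies lies in $(X^+)^c$ and shows exactly the cells of $X$.

In that case every finite producible assembly lies in $(X^+)^c$ and shows no cell outside $X$, since it extends to a terminal assembly.

We need only three features of intrinsic simulation as defined in [6]:

- The tile represented by a macrotile does not change when tiles are added.
- Terminal assemblies represent terminal assemblies.
- Every non-empty macrotile represents a tile or is adjacent to one that does, apart from an exception for assemblies occupying a single block.

## 3 Results

This section gives the statements and proof sketches. We begin by relating the three tasks of Table 1.

**Observation 1.** *Let $X$ be infinite. If $\mathcal S$ strictly self-assembles $X^c$, or intrinsically simulates a directed system with terminal shape $X$, then $\mathcal S$ renders $X$.*

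In the first case take $\rho$ to be the non-empty macrotiles. In the second, take it to be the macrotiles that represent a tile.

### 3.1 The 3DaTAM cannot render the shapes of the directed SaTAM

**Theorem 1.** *There is a directed SaTAM system with a single seed tile whose terminal shape $X$ is not rendered by any 3DaTAM system under any $(c,\rho)$.*

**Corollary 1.** *No 3DaTAM system intrinsically simulates this system, and no 3DaTAM system strictly self-assembles $X^c$ for any $c$.*

Our system builds thin hollow pipes and connects their ends. At some joints it offers a *marker* tile a place to attach on the inside. The marker appears exactly when the joint still has a path to the outside. A 3DaTAM system must discover this by passing information through the assembly, and a cross-section of a pipe has room for only a constant number $K$ of its tiles. We force it to use one cross-section $K+1$ times. The bound on a narrow passage is the one exploited in [6]. The plan of repeatedly joining open segments under the threat of closing a ring comes from Burns's lower bound for leader election [3].

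The first difficulty is that a directed system is predictable. Whatever part of it decides to close a ring could simply announce the fact. We therefore arrange pipes in an $n\times n$ array. One part of the assembly, Alice, connects the pipes of a row at one end. Another, Bob, connects the pipes of a column at the other end. Rings close only where the row meets the column. Each party receives its instructions as the *distance* between two thin stalks, so a 3DaTAM system can add only a bounded amount of advice to them. For large $n$, the advice cannot identify the crossing, and the system must spend capacity on a pipe that stays open. We keep that pipe and repeat.

The second difficulty is keeping our own system directed. Before a pipe is sealed, all markers inside it must have attached. Checking this through the pipe itself would exhaust our capacity as well. So each marker is shared by two pipes, and we sacrifice one of them to confirm the marker and keep the other.

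Finally, a system that only has to render the shape could postpone its markers until it has seen our later moves. We prevent this by simulating it, and making the next move only after it has answered. A priority argument interleaves these waits for all possible opponents.

### 3.2 The SaTAM cannot assemble the shapes of the directed 3DaTAM

**Theorem 2.** *There is a directed 3DaTAM system with terminal shape $Y$ such that no SaTAM system strictly self-assembles $Y^c$ for any $c$.*

**Corollary 2.** *The classes of shapes that strictly self-assemble at some scale in the 3DaTAM and in the SaTAM are incomparable. The same holds for their directed subclasses.*

The shape has two arms that share no face. One builds a sequence of plates, each with a Turing machine computation growing from it. The other builds an envelope around each computation, which the plate seals if the machine halts. An SaTAM system must finish each plate even if its machine runs forever. As in [2], undecidability then supplies a bad input: some plate can be finished too early, and the other arm can seal in an unfinished computation.

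This is consistent with the simulation of the 3DaTAM by the SaTAM, which uses porous macrotiles.

## 4 Technical Appendix: Details and Proofs

Sections 4.1–4.3 prove Theorem 1. Section 4.4 proves Theorem 2.

### 4.1 A programmable directed SaTAM system

#### Operations and planners

The system grows in *stages* $t=0,1,2,\dots$, each performing at most one operation on pipes. A pipe has two ends, called *ports*, which are named by integers. A port is *free* until an operation uses it, and only free ports may be used. The operations are as follows.

- $\mathtt{new}$, at stage $t$, creates a pipe with ports $2t$ and $2t+1$.
- $\mathtt{join}(p,q)$ connects ports of two different pipes.
- $\mathtt{test}(p_1,p_2,p_3,p_4)$, where $p_1<p_2<p_3<p_4$, connects $p_1$ to $p_4$ and $p_2$ to $p_3$. It must be of one of two kinds. In a *closed* test, both connections join the two ends of a pipe. In an *open* test, the ports belong to four different pipes. The two pipes resulting from an open test are *twins*, and both become *pending*.
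- $\mathtt{burn}(p,q)$ uses both ports of a pending pipe. Its twin ceases to be pending.

A sequence of operations is *legal* if it obeys these rules and uses pending pipes only in burns.

Fix an effective encoding of pairs $(t,\Lambda)$, with $\Lambda$ a finite list of operations, as integers $\langle t,\Lambda\rangle\ge 20t+20$. A *planner* is a Turing machine $F$ that outputs lists. Stage 0 receives the *message* $\langle0,\varnothing\rangle$. A stage receiving $\langle t,\Lambda\rangle$ behaves as follows.

- If $\Lambda$ is non-empty, it performs the first operation and sends $\langle t+1,\Lambda'\rangle$, where $\Lambda'$ is the rest of the list.
- Otherwise it is a *planning stage*. It performs no operation and sends $\langle t+1,F(t)\rangle$.

The planner is *legal* if it halts at every planning stage and the resulting sequence of operations is legal.

#### Regions and windows

Partition $\mathbb Z^3$ into the *regions*

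$$\text{slab } t=\{y\ge-8,\ 20t-10\le z\le20t+9\},\qquad \text{shaft } p=\{y\le-9,\ 10p-5\le x\le10p+4\}.$$

There are two kinds of *windows*.

- Let $L$ be the message received by stage $t+1$. The *link* between slabs $t$ and $t+1$ consists of the cells with $z\in\{20t+9,20t+10\}$ and with $(x,y)$ within $\ell_\infty$-distance 1 of $(0,-1)$, $(L,-1)$, or $(L,0)$.
- If stage $t$ creates or uses port $p$, the *neck* between slab $t$ and shaft $p$ is $[10p-2,10p+2]\times\{-9,-8\}\times[20t-2,20t+3]$.

Windows are pairwise disjoint. Each meets exactly two regions and has at most 60 cells. The lower bound will use only the following properties of the construction.

**Lemma 1.** *For every legal planner $F$, there is a directed SaTAM system with a single seed tile whose terminal shape $X$ satisfies the following.*

**(a)** *If stage $t$ performs $\mathtt{test}(p_1,p_2,p_3,p_4)$, its marker cell $(10p_2+2,-4,20t)$ belongs to $X$ exactly when the test is open.*

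**(b)** *Any two adjacent cells of $X^+$ in different regions lie in a common window.*

**(c)** *$X^+\subseteq\bigcup_t Z_t$, where $Z_t$ is a finite subset of the union of slab $t$ and the shafts of the ports that stage $t$ creates or uses. A fixed algorithm computes $Z_t$ from the code of $F$ and the message $\langle t,\Lambda\rangle$. It halts whenever $\Lambda\neq\varnothing$ or $F(t)$ halts.*

*Proof.* We use threshold 60, and call glues of strength 60 *strong* and those of strength 30 *weak*. Every positive glue is designated an input or an output, with labels chosen so that outputs match only inputs. The seed has only outputs, and the input strengths of every other tile type sum to exactly 60. By induction, only outputs are ever exposed, and a tile attaches only when all its inputs are present. We say that it *depends* on the tiles supplying them, and transitively on their predecessors.

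We hard-code finite gadgets using the theorem of Lempel, Even, and Cederbaum [8]: the vertices of a 2-connected graph can be ordered, with any two prescribed vertices first and last, so that every other vertex has both an earlier and a later neighbor. Given a 2-connected set of cells, use such an order and a separate tile type for each cell. A cell with $k\ge1$ earlier neighbors takes an input of strength $60/k$ from each. The gadget then grows from its first cell, and its last cell depends on all the others.

We now describe stage $t$, which receives $L$ and sends $L'$. Heights are relative to $20t$.

**Computation.** The stage starts from a row $(x,0,0)$, $0\le x<L$, with marked ends. For stage 0 this row is hard-coded from the seed. A standard zig-zag Turing machine simulation [10, 12] in the quadrant $x,y\ge0$ of the plane $z=0$ computes the operation and $L'$.

Its last row spells a word in columns $0,\dots,L'$. The word names, in the appropriate columns, the finitely many kinds of gadgets described below. It is lifted to $z=1$ and copied south to $y=0$. In this copy, column 0 follows the west edge of the computation, and each other tile cooperates with its north and west neighbors. A row called the *bus* then grows east along $(x,-1,1)$ and reads the word.

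**Passing the message.** At $x=L'$, the bus continues as a path that climbs $(L',-1,z)$ to height 20, steps north, and descends to $(L',0,2)$. It then runs west along $(x,0,2)$ as the *return bus*, reading the word again. At $x=0$ it steps south and climbs to $(0,-1,20)$. The two vertical structures are the *stalks*.

From the west stalk, a row of identical tiles grows east until the east stalk blocks it. Its last tile cooperates with $(L',0,20)$ to place a tile at $(L'-1,0,20)$. From there the starting row of the next stage grows west to $x=0$.

**Pipes.** An operation lays one connection between two ports, or two connections in a test. For $\mathtt{new}$, these are the two ports being created. A connection between $p<q$ has an empty *core* in the plane $z=0$, consisting of the lattice path with corners

$$(10p,-12),\quad(10p,\lambda),\quad(10q,\lambda),\quad(10q,-12).$$

Here $\lambda=-3$, except that $\lambda=-5$ for the connection $p_2p_3$ of a test. The *wall* consists of all other cells within $\ell_\infty$-distance 1 of the cores, with these omissions:

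- the *mouth* $(10p,-12,1)$ of each created port $p$, and the cell $(10p,-12,-1)$ of each used port $p$, both of which count as core cells;
- in a test, the *well*, consisting of the marker cell $(10p_2+2,-4,0)$ and the cell above it;
- in $\mathtt{burn}(p,q)$ with $p<q$, the *entrance* $(10p+3,-3,1)$ and the *exit* $(10p+1,-3,1)$.

Cut the wall into *pieces* by the ranges $10j-5\le x\le10j+4$. Up to translation there are finitely many pieces, and each is 2-connected. To see this, note that its floor and roof are overlapping strips of width 3 with isolated interior holes, so each is 2-connected. Every cell of the middle layer touches both.

The bus builds the pieces in turn. At $x=10j-1$ it pauses and starts piece $j$ at $(10j-1,-2,1)$. If the piece has no used port, its last cell is $(10j,-2,1)$, which restarts the bus. A piece with a created port $p$ also attaches a *hook* tile at $(10p,-14,1)$.

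**Risers.** A piece with a used port $p$ ends instead at $(10p,-11,-1)$. This cell starts a *riser*, a stack of eight-cell rings growing downward around the axis $(10p,-12,\cdot)$. The axis is part of the core.

The first ring grows both ways around from the middle of its north side, and closes cooperatively at the middle of its south side. Its last tile starts the next ring below, which grows in the opposite direction, and so on. The riser is stopped by the roof around the mouth of $p$, built in stage $t'=\lfloor p/2\rfloor$. It has $20(t-t')-3$ rings. This number is odd, so the last ring ends on its south side.

A wire now climbs $(10p,-14,\cdot)$ from the hook. Each of its tiles cooperates with the tile below and with the adjacent ring. At height $-1$ the wall offers a different glue. This starts a fixed path up to height 2, north to $(10p,-1,2)$, and down to restart the bus. Thus the return bus depends on all walls and risers of this and every earlier stage.

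**Tests.** In column $10p_2+2$, the return bus sends a side branch south at height 2. It ends in a *lid* directly above the well. The lid has a strong output for a tile in the upper cell of the well, and that tile has a strong output for the marker.

**Burns.** Every core cell receives a weak *primer* glue from exactly one neighbor. For the two core cells beside a marker cell, that neighbor is the marker. Otherwise it is a tile of the same piece or ring. The one exception is the cell $(10p+2,-3,0)$ of a burn, which receives no primer.

For each ordered pair of distinct faces there is a *fuse* tile type. It has a weak fuse input on the first face, a primer input on the second, and fuse outputs on the other four.

In a burn, the return bus turns south in column $10p+3$ and descends into the entrance, where it presents a fuse output downward. The core is now an induced cycle, so fuse tiles follow it eastward and all the way around to the cell below the exit. They pass a marker cell only once the marker is present. The last fuse tile cooperates with a wall tile to fill the exit. A fixed path then goes up and north to restart the return bus at $(10p+1,0,2)$. Hence all later stages depend on every marker along the burnt pipe.

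**Directedness.** Let $\gamma$ be the assembly just described, with the wells of open tests filled and those of closed tests empty. Its dependencies are acyclic, and each tile depends on finitely many others. A row or riser that must be blocked depends on the tile that blocks it. So, in a producible subassembly of $\gamma$, the only placement outside $\gamma$ that the glues can permit is the upper well tile of a closed test.

That placement requires the lid. When the lid is present, all walls and risers of the two closed rings are present. Their earlier markers are present too, because legality required each corresponding twin to be burnt. The well and the two cores therefore form a finite component of empty cells, and the placement is forbidden. Every producible assembly is thus a subassembly of $\gamma$.

Conversely, consider a producible proper subassembly of $\gamma$, and a missing tile whose inputs are present. We show that its cell is not constrained. The planes at heights $\pm5$ meet only stalks, risers, and their wires, so their other cells connect to the empty half-space $y\le-15$. The cases are as follows.

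- *A well cell of an open test.* The well touches the cores of both twins. While the marker is missing, no burn of either twin can finish. At least one twin therefore has an empty core and an uncovered mouth.
- *An entrance or fuse cell.* The unburnt part of the core leads to the exit. The exit and the cell above it are still empty.
- *A middle-layer wall cell beside a core.* That core is still empty. It leads to an uncovered mouth in $\mathtt{new}$ and $\mathtt{join}$, to the uncovered well in a test, and to the exit in a burn.
- *Any other cell.* This is an outer wall cell, or a cell of a sheet, riser, or path. It reaches one of the planes at heights $\pm5$, or the half-space $y\le-15$, through cells that are empty in $\gamma$ or depend on it. For the bus cell restarted by a riser's wire, the route begins with the next bus cell. For the rest, it begins at an outward face.

So the tile can attach, and $\gamma$ is the only terminal assembly. This also proves (a).

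For (b), the only tiles with $-10\le y\le-7$ satisfy $|x-10p|\le1$ and $-1\le z\le2$, for a port $p$ of the stage. Only the stalks come near a boundary between slabs, and no tile comes near a boundary between shafts. For (c), take the cells described for stage $t$, including cores, wells, and the incoming stalks. Thicken them by 1, and intersect with slab $t$ and the shafts of its ports. ∎

### 4.2 The planner

A *candidate* is a triple $(\mathcal S,c,\rho)$, where $\mathcal S$ is a 3DaTAM system. Candidates are finite objects, so we can enumerate them and assign a *strategy* to each. A strategy performs finitely many *acts*, each of which outputs a list. An act creates a pipe, opens a trial, or closes a trial. A strategy is always *ready* for its next act, except that closing requires a wait.

We schedule the strategies by the finite-injury method [11]. At a planning stage $t$, the planner first recomputes its earlier decisions and then proceeds as follows.

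1. If the preceding planning stage opened a trial, it outputs Bob's list for that trial, defined below.
2. Otherwise, the ready strategy of least index $e\le t$ acts. Every strategy of larger index is *reset*: it starts over and never uses its old pipes again.
3. If there is no such strategy, the output is empty.

By Kleene's recursion theorem [11], the planner may use its own code, and hence the algorithm of Lemma 1(c).

Fix a candidate with tile set $S$. When discussing its assemblies, we scale regions, windows, and the sets $Z_t$ by $c$. Its strategy uses the constants

$$K=60c^3,\qquad W=(K|S|+1)^K,\qquad n=3W+1,\qquad g=4n^2,$$

$$R=24Kg(2g)^K,\qquad \ell=2^{K+3},\qquad D=(R+1)(\ell+1),$$

$$\Delta=8n+4,\qquad C=g(\ell+1)\Delta^{D+2},\qquad N=4C(2g)^K.$$

A window holds at most $K$ tiles.

The strategy maintains a finite producible assembly $\alpha$ of $\mathcal S$, which starts as the seed and only grows. It also maintains a set of *live* pipes, each with a *rank*. It first creates $N$ live pipes of rank 0, one per act. Then, for $j=0,\dots,K$, it runs trials of rank $j$ as long as more than $C$ live pipes have rank $j$. Each trial removes $g$ of them and adds at most one live pipe of rank $j+1$. There are therefore at most $N$ trials.

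#### The graph of rounds

A *round* is the interval of stages from a creating or opening act up to, but not including, the next such act. We include all smaller integers in the first round, and associate shaft $p$ with stage $\lfloor p/2\rfloor$.

The graph $G$ has a vertex for each shaft of a port that this strategy has created since its last reset. It also has a vertex for each round, consisting of the slabs and remaining shafts associated with that round. Its edges are the links between consecutive rounds and the necks of the strategy's own operations. A trial will use at most $8n+2$ ports, so degrees are at most $\Delta$. There are at most $2N$ rounds and $2N$ shaft vertices, so $G$ never has more than $6N$ edges.

A live pipe follows a path in $G$ between the shafts of its ports, called its *route*. A route of rank $j$ has $2^{j+2}-2\le\ell$ edges, and routes of different live pipes share no edge. One edge of each route is its *tag*, chosen arbitrarily at rank 0. We maintain the invariant

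$$\text{the tag of a live pipe of rank } j \text{ contains at least } j \text{ tiles of } \alpha. \tag{1}$$

#### Opening a trial

Suppose a trial of rank $j$ opens at stage $t$. Here $G$ is the graph of the earlier rounds. Call its vertices *old*, and let $P$ be its last round.

**Selection.** Choose $g$ live pipes of rank $j$ whose routes are at distance more than $D$ from one another and from $P$. A greedy choice works. A ball of radius $D$ has at most $\Delta^{D+1}$ vertices, and each vertex lies on at most $\Delta$ live routes. So $P$ and each chosen route exclude at most $C/g$ pipes apiece.

Remove the chosen pipes from the live set, and put four in each entry of an $n\times n$ array. Call the smaller port of each pipe its *$a$-end* and the other its *$b$-end*. In an entry with $b$-ends $p_1<p_2<p_3<p_4$, let $q_1,\dots,q_4$ be the corresponding $a$-ends.

- *Alice's list for row $r$* contains $\mathtt{join}(q_1,q_4)$ and $\mathtt{join}(q_2,q_3)$ for every entry of that row.
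- *Bob's list for column $s$* contains $\mathtt{test}(p_1,p_2,p_3,p_4)$ for every entry of that column.

The strategy will choose $(r,s)$ and output Alice's list now. Bob's list follows at stage $t+2n+1$. The test in entry $(r,s)$ is then closed, and the other $n-1$ tests are open.

Divide space into *parts*. These are the old vertices, *Alice* (slabs $t+1,\dots,t+2n$), *Bob* (slabs $t+2n+2,\dots,t+3n+1$), and the *oracle* (everything else). The positions of Alice's two links to the oracle depend on $r$ but not on $s$. Those of Bob's depend on $s$ but not on $r$.

**Saturation.** Compute a finite box $\Omega$ containing $Z_u$ for every $u<t$, and for all of Alice's and Bob's stages under every choice of $(r,s)$. To *saturate* a collection of parts means to make the least possible placement in their intersection with $\Omega$, repeatedly, until none remains. Extend $\alpha$ by saturating the old vertices.

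**Rehearsals.** A *script for row $r$* is a sequence of placements at distinct cells on the oracle's side of Alice's two links. There are at most $K$ such cells, and hence at most $W$ scripts. Scripts play the role of the window movies of [9].

The *rehearsal* of a script $w$ starts from a copy of $\alpha$ and saturates Alice together with the old vertices. It then inserts the tiles of $w$ one at a time, saturating the same parts after each. The insertions ignore glues and skip occupied cells. If the rehearsal ever places a tile in the tag of a pipe of row $r$, let $a(r,w)$ be the column of the first such pipe.

Define scripts and rehearsals for column $s$ in the same way, with Bob in place of Alice. Let $b(s,w)$ be the row of the first pipe of column $s$ whose tag receives a tile, if there is one. If the rehearsal at some moment shows exactly $n-1$ of the marker cells of Bob's list, let $b'(s,w)$ be the row of the remaining one. This is well defined because shown cells stay shown.

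**The choice.** Choose $(r,s)$ so that, for all scripts for which the values are defined,

$$a(r,w)\ne s,\qquad b(s,w)\ne r,\qquad b'(s,w)\ne r. \tag{2}$$

At most $3nW<n^2$ pairs are excluded. All rehearsals are finite, so a suitable pair can be computed.

#### Closing a trial

The *main run* is an assembly sequence of $\mathcal S$ starting from $\alpha$. It alternates between saturating all non-oracle parts and making the least possible placement in the oracle, if there is one. It *finishes* as soon as it shows the marker cells of all $n-1$ open tests.

The strategy is ready to close at stage $u$ if the main run finishes within $u$ placements and its result lies entirely below the heights of slab $u$. This is decidable. On closing, that result becomes the new $\alpha$.

Call the pipes in row $r$ or column $s$ the *cross*. The trial *succeeds* if the main run placed a tile in the tag $h$ of a pipe of the cross outside entry $(r,s)$. Choose one such pipe. Alice or Bob connected it to another pipe, and the result becomes live with rank $j+1$ and tag $h$. This preserves (1). If Bob made the connection, the closing act outputs a burn of its twin. In every other case the closing act outputs the empty list.

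Live pipes are never pending when selected, so all operations are legal. Each planning step is a finite computation once the earlier ones are known to halt. The planner is therefore legal. Let $X$ be the shape that Lemma 1 gives for it.

### 4.3 The 3DaTAM cannot render the shapes of the directed SaTAM

Suppose that a candidate $(\mathcal S,c,\rho)$ renders $X$. Each strategy acts finitely often between resets, so by induction on the index each is reset only finitely often. Consider this candidate's strategy after its last reset. If it is ready at all sufficiently late planning stages, it eventually acts.

Strategies of smaller index never act again, and those of larger index are reset whenever this one acts. So no other strategy creates a port in one of its rounds and uses it in another. Consequently, the edges of $G$ are the only windows between distinct vertices of $G$.

**Lemma 2.** *Every trial closes.*

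*Proof.* If the main run finishes, the strategy is ready at all sufficiently late stages. Suppose it does not finish. Then the strategy never acts again, and no stage after Bob's uses a shaft in an old vertex. By Lemma 1(c), all non-oracle cells of $(X^+)^c$ lie in $\Omega$.

Every possible placement lies in $(X^+)^c$, so the main run neglects no placement forever. Its limit is terminal and shows all $n-1$ markers. Macrotiles are finite, so they are all shown after finitely many steps, a contradiction. ∎

**Lemma 3.** *When a trial opens, every path in $G$ that joins the ends of a live route and avoids its tag has at least $R$ edges.*

*Proof.* A trial's round attaches to both ends of a selected pipe in only two cases: the pipe is in entry $(r,s)$, or it is half of the burnt twin. In these cases, call the new edge at its $a$-end *spare*. Let $G'$ be $G$ without its spare edges.

The neighbors of a new trial round in $G'$ are the previous round and at most one end of each selected route. They were pairwise at distance more than $D$. Creation rounds add no cycles. By induction, $G'$ has no cycle of length at most $D$.

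Live routes lie in $G'$. Each spare edge can be replaced by a detour in $G'$ of at most $\ell+1$ edges, running along its pipe to the $b$-end. That pipe never becomes part of a live pipe, so the detour contains no live tag.

Now suppose a path of fewer than $R$ edges joins the ends of a live route and avoids its tag $h$. Replace its spare edges by detours, and return along the route. This is a closed walk in $G'$ of length at most $R(\ell+1)+\ell\le D$ that uses $h$ exactly once. It contains a cycle, which is impossible. ∎

Call a trial *quiet* if its main run places fewer than $R$ tiles in the edges of $G$, where $G$ is taken at the opening.

**Lemma 4.** *Every quiet trial succeeds.*

*Proof.* Let $G^*$ be $G$ together with Alice, Bob, and their necks. The main run lies below the slab of the closing stage, so it meets no neck of a later operation. The only windows between distinct parts that it can meet are the edges of $G^*$ and five links to the oracle: one from $P$, two from Alice, and two from Bob.

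Let $\pi$ be the main run up to and including its first placement in a tag of the cross. If there is no such placement, let $\pi$ be the whole run. Call the tiles placed in $\pi$ *new*. Call an edge of $G^*$ *active* if it contains a new tile and is not a tag of the cross. Until a tag of the cross receives a tile, Lemma 1(b) gives the following.

> $(*)$ If a cell of $(X^+)^c$ is adjacent to a new tile in a different part, then both lie in one active edge or in one of the five links.

Let $V_A$, $V_B$, and $V_P$ be the components of Alice, Bob, and $P$ under active edges.

*These components are distinct.* Fewer than $R$ edges of $G$ are active. An active path from $P$ would have to meet a selected route before reaching Alice or Bob, and those routes are at distance more than $D$. So $V_P$ contains neither Alice, nor Bob, nor any vertex of a selected route.

A simple active path from Alice to Bob would contain a path in $G$, with fewer than $R$ edges, from an $a$-end in row $r$ to a $b$-end in column $s$. Different selected routes are too far apart for this, so both ends belong to one pipe. The path avoids that pipe's tag, contradicting Lemma 3.

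*Every new tile outside the oracle lies in one of these components.* The old vertices were saturated in $\alpha$. So a new tile in an old vertex is adjacent to an earlier new tile, and the claim follows from $(*)$ by induction.

*Growth in $V_A$ follows a rehearsal.* Let $w$ list the placements of $\pi$ on the oracle's side of Alice's links. Let $\pi_A$ be the subsequence of $\pi$ consisting of $w$ and the placements in $V_A$. We claim that $\pi_A$ is an initial segment of the rehearsal of $w$.

Consider the assembly $\beta$ just before a step of $\pi$. Let $\beta_A$ consist of $\alpha$ and the steps of $\pi_A$ made so far. We need two facts.

1. The same placements in $V_A$ are possible in $\beta$ and in $\beta_A$. One direction holds because $\beta$ contains $\beta_A$ and they agree on $V_A$. For the other, a placement possible in $\beta$ is at a cell of $(X^+)^c$. By $(*)$, every new tile adjacent to that cell belongs to $\beta_A$.

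2. No placement is possible in $\beta_A$ at a cell $v\in\Omega$ of an old vertex outside $V_A$. Otherwise, saturation of $\alpha$ implies that $v$ has a new neighbor in $\beta_A$. Also, $v$ is occupied or can be filled in $\beta$, so $v\in(X^+)^c$. Then $(*)$ and the disjointness of windows put $v$ in $V_A$.

If the next step of $\pi$ lies in $V_A$, it is the least possible non-oracle placement in $\Omega$. By the two facts, it is also the rehearsal's next step. If the next step belongs to $w$, the main run has completed a saturation. So has the rehearsal, which now inserts the same tile. This proves the claim. The same argument applies to $V_B$.

*Conclusion.* Suppose $\pi$ ends in the tag of a pipe in entry $(r,s)$. Its last tile lies in a vertex of a selected route, and hence in $V_A$ or $V_B$. In the first case $a(r,w)=s$. In the second, $b(s,w)=r$ for the corresponding script of Bob. Both contradict (2).

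Suppose instead that no tag of the cross receives a tile. At its end, the main run shows every marker cell of column $s$ except the one in row $r$, which is not in $X$. These cells lie in Bob's slabs, so his rehearsal reaches a moment with the same markers shown. Then $b'(s,w)=r$, again contradicting (2).

Thus $\pi$ ends in a tag of the cross outside entry $(r,s)$, and the trial succeeds. ∎

*Proof of Theorem 1.* By Lemma 2, the strategy completes all its trials. Their main runs are disjoint portions of one assembly sequence. The edges of the final graph hold at most $6NK$ tiles in total, so at most

$$\frac{6NK}{R}=\frac{C}{g}$$

trials are not quiet.

Let $N_j$ be the number of pipes that ever become live with rank $j$. There are at least $(N_j-C)/g$ trials of rank $j$. By Lemma 4,

$$N_{j+1}\ge\frac{N_j-2C}{g},$$

which is at least $N_j/(2g)$ whenever $N_j\ge4C$. Since $N_0=4C(2g)^K$, induction gives $N_j\ge4C(2g)^{K-j}$ for $j\le K$, and hence $N_{K+1}>0$.

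By (1), some window contains $K+1$ tiles, although it has at most $K$ cells. Therefore no candidate renders $X$. ∎

### 4.4 The SaTAM cannot assemble the shapes of the directed 3DaTAM

*Proof of Theorem 2.* Fix a Turing machine with a one-way infinite tape whose halting problem on unary inputs $i\ge1$ is undecidable. Let $h_i\le\infty$ be its running time, and write $k(z)=\lfloor(z+5)/10\rfloor$. The shape $Y$ consists of the seed cell $Y_0=\{(0,-1,5)\}$ and two arms.

The arm $Y_1$ contains the sheet $\{(x,-2,z):z\ge5,\ 0\le x\le k(z)\}$. For each $i$, it also contains a plate and a computation,

$$P_i=[-1,i+1]\times\{-1\}\times[10i-1,10i+1],$$

$$\Theta_i=\{(x,y,10i):0\le y\le h_i,\ 0\le x\le i+y\}.$$

The arm $Y_2$ contains the sheet $\{(x,0,z):z\ge5,\ -2\le x\le k(z)+3\}$ with the slots $P_i+(0,1,0)$ removed. For each $i$, it also contains a floor and a roof,

$$\{(x,y,10i\pm2):0\le y\le h_i+2,\ -2\le x\le i+y+2\}.$$

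Posts of three cells stand on both ends of every floor row. If $h_i$ is finite, they also stand on every cell of the last floor row.

This shape is assembled by a directed 3DaTAM system. The two sheets are zig-zags that widen once every ten rows. The second crosses each slot as the stalks of Section 4.1 do: it builds the two east columns first, then the west column, and then a row that runs east until blocked.

The first sheet passes its row at height $10i$ through $P_i$. That row is the input to a standard wedge-shaped simulation of the machine, which fills $\Theta_i$. The rows just below and above the slot start the same simulation, with two columns of margin on each side and two extra rows after halting. The posts attach by single glues of full strength. No two of these components compete for a cell.

The coordinates give two properties. First, no cell of $Y_1$ is adjacent to a cell of $Y_2$. Second, if $h_i$ is finite, then $\Theta_i$ lies in the finite set

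$$I_i=\{(x,y,z):0\le y\le h_i+1,\ -1\le x\le i+y+1,\ |z-10i|\le1\},$$

and every cell outside $I_i$ that is adjacent to it belongs to $P_i$ or to a finite set $B_i\subseteq Y_2$. Both properties survive scaling.

Suppose an SaTAM system strictly self-assembles $Y^c$. For each $i$, making least possible placements eventually gives a finite assembly $\alpha_i$ covering $Y_0^c\cup P_i^c$. This assembly is computable from $i$. If every finite $h_i$ were less than $|\alpha_i|$, the halting problem would be decidable. So there is an $i$ with $|\alpha_i|\le h_i<\infty$. For this $i$, the assembly $\alpha_i$ leaves a cell of $\Theta_i^c$ empty.

Continue from $\alpha_i$ for finitely many steps until $B_i^c$ is covered. Delete from this continuation all placements in $Y_1^c$. The remaining placements lie in $Y_2^c$, and they are still possible in the same order. None was adjacent to a deleted tile, and removing tiles cannot constrain a cell.

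The resulting producible assembly covers $P_i^c\cup B_i^c$ and leaves a cell of $\Theta_i^c$ empty. That cell is constrained forever, so this assembly extends to a terminal assembly whose shape is not $Y^c$, a contradiction. ∎
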